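\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{rk}[equation]{Remark}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ov}{\overline}

\title[Abelian defect groups and the center of a block]{A determination of abelian defect groups from the center of a block}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $B$ be a block of a finite group over a $p$-adic ring $\cO$, with abelian defect group $D$. We express the orders of the power subgroups of $D$ in terms of the $\cO$-algebra $Z(B)$. It follows that every block whose center is isomorphic to $Z(B)$ has defect groups isomorphic to $D$. In particular, perfect isometries preserve the isomorphism type of an abelian defect group. We show that they also preserve the isomorphism type of its focal subgroup.
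\end{abstract}

\bigskip

\textit{\textbf{Keywords:} Blocks, defect groups, perfect isometries, fusion systems}

\section{Introduction}

In this note, we recover an abelian defect group from the center of its block. Our general references for blocks, subpairs and subsections are \cite{Lin} and \cite{Nav}.

Throughout, $\cO$ is a complete discrete valuation ring with maximal ideal $\fp$ and algebraically closed residue field $k$ of characteristic $p$. Its field of fractions $K$ has characteristic $0$ and contains a primitive $|G|$-th root of unity for each finite group $G$ under consideration. By a block we mean a block algebra of $\cO G$. Let $\nu$ be the valuation of $K$ with $\nu(p)=1$. For a block $B$ and $z\in Z(B)$ put
$$\nu(z):=\min\{\nu(\omega_\chi(z)):\chi\in\Irr(B)\}.$$
The central characters $\omega_\chi$ are precisely the $\cO$-algebra homomorphisms $Z(B)\to\cO$, so this function depends only on the $\cO$-algebra $Z(B)$. For an abelian $p$-group $D$, we write $\mho_i(D)$ and $\Omega_i(D)$ for the image and the kernel of $x\mapsto x^{p^i}$. Our main result is as follows.

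\begin{theorem}\label{main}
Let $B$ be a block with abelian defect group $D$. Then for all $i\geq 0$,
$$\log_p|\mho_i(D)|=\max\{\nu(z^{p^i}): z\in Z(B),\ z^{p^i}\notin\fp Z(B)\}.$$
If $B'$ is any block with $Z(B')\cong Z(B)$ as $\cO$-algebras, then the defect groups of $B'$ are isomorphic to $D$.
\end{theorem}

For blocks of maximal defect this gives a statement about Sylow subgroups.

\begin{corollary}\label{CorSylow}
Let $G$ and $G'$ be finite groups with $Z(\mathbb{Z}_pG)\cong Z(\mathbb{Z}_pG')$ as $\mathbb{Z}_p$-algebras. If the Sylow $p$-subgroups of $G$ are abelian, then they are isomorphic to those of $G'$.
\end{corollary}

Kimmerle--Sandling \cite{KS} obtained this conclusion when $G$ and $G'$ have the same character table. In that case there is an isomorphism of centers which maps class sums to class sums. No such compatibility is assumed in Corollary~\ref{CorSylow}.

\smallskip

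Whether equivalent blocks have isomorphic defect groups is the blockwise isomorphism problem; see \cite{NS}. For abelian defect groups, one can pose it already for the weakest of the equivalences studied by Brou\'e \cite{Broue}, the perfect isometries (Definition~\ref{DefPerf}). As far as we know, this case was open. A perfect isometry induces an isomorphism of centers, and so does a derived equivalence over $\cO$. Theorem~\ref{main} therefore settles it.

\begin{corollary}\label{CorPerf}
Let $B$ and $B'$ be blocks which are perfectly isometric, or derived equivalent over $\cO$. If $B$ has an abelian defect group $D$, then the defect groups of $B'$ are isomorphic to $D$.
\end{corollary}

Earlier results need more than the center. Bessenrodt \cite{Bes} recovers an abelian defect group from the modules of the block. Navarro--Sambale \cite[Proposition~2.1, Theorem~2.2]{NS} show that the Morita equivalence class over $k$ determines the defect group if the latter has order at most $p^3$ or has a cyclic subgroup of index $p$. The closest result is due to Sambale \cite[Theorem~3]{Sam}: the character table of $G$ determines the exponent of an abelian defect group $D$, and it determines $D$ itself if $|D|\leq p^5$. His proof counts subsections with the help of the $p$-sections and the Galois action, and he observes that such counts cannot always separate $C_4^3\times C_2$ from $C_4^2\times C_2^3$. Theorem~\ref{main} does not require the $p$-sections or the Galois action to be preserved.

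The hypothesis that $D$ is abelian cannot be omitted for any prime. The two non-abelian groups of order $p^3$ have the same character table, so their group algebras over $\cO$ are perfectly isometric.

\smallskip

Our last result shows that perfect isometries also retain some information about fusion. If $D$ is abelian and $E$ is the inertial quotient of $B$, then $D=C_D(E)\times[D,E]$. The first factor is the center of the fusion system of $B$, and the second is its focal subgroup.

\begin{theorem}\label{focal}
Let $B$ and $B'$ be perfectly isometric blocks with defect groups $D$, $D'$ and inertial quotients $E$, $E'$. If $D$ is abelian, then $C_D(E)\cong C_{D'}(E')$ and $[D,E]\cong[D',E']$.
\end{theorem}

In the introduction of \cite{Sam}, it is left open whether the character table determines the order of the focal subgroup of a block. Theorem~\ref{focal} gives a positive answer for abelian defect groups. We do not address the non-abelian case.

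\subsubsection*{Attribution} Two steps of our argument loosely resemble Henke's proof \cite{Henke} that a $2$-block has abelian defect groups if all its subsections are major. That proof makes two moves in the fusion system: it conjugates an element into the center of the defect group, and it factors out the strongly closed subgroup $\Omega_1$. We do not need Henke's theorem. As all subsections are major in our setting, we can pass to a group in which a given $p$-element $u$ is central, without lowering $\nu$ (Step~4). The $p^i$-th roots of $u$ in $D$, if there are any, then form a single element of $D/\Omega_i(D)$, which is fixed by the quotient fusion system. This allows us to carry an approximation of their characteristic function over to the block, by the construction of Brou\'e--Puig \cite{BP} (Step~3).

Testing $p$-th powers against sums of $p$-th roots is an idea of Brauer and K\"ulshammer; see \cite{Kul}. The basis in Step~1 is Newton's interpolation basis. For Step~5, compare Cliff--Plesken--Weiss \cite{CPW}.

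\section{Proofs}

We write $y(g)$ for the coefficient of $g$ in an element $y$ of a group algebra, and a bar denotes reduction modulo $\fp$. Class functions are extended linearly to $KG$. For a class function $f$ put $f^\sharp:=\sum_{g}f(g^{-1})g$. Thus $\chi^\sharp=\frac{|G|}{\chi(1)}e_\chi$, where $e_\chi$ is the central idempotent belonging to $\chi\in\Irr(G)$. We denote by $f_B$ the orthogonal projection of $f$ to the span of $\Irr(B)$.

Let $B=\cO Ge$ be a block with abelian defect group $D$ of order $p^d$, and let $C:=C_G(D)$. Fix a maximal $B$-subpair $(D,e_D)$, where $e_D$ is a block idempotent of $kC$. The inertial quotient $E:=N_G(D,e_D)/C$ is a $p'$-group, so we may average over it. We use the following known facts.

\begin{itemize}
\item[(A)] (Kessar--Malle \cite[Theorem~1.1]{KM}.) All characters of $B$ have height zero, that is, $\nu(|G|/\chi(1))=d$ for all $\chi\in\Irr(B)$.

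\item[(B)] For $x\in D$, let $e_x$ be the block idempotent of $\cO C_G(x)$ with $(\langle x\rangle,\ov{e_x})\leq(D,e_D)$. Then $e_x$ has defect group $D$. If $R$ is a set of representatives for the $E$-orbits on $D$, then the pairs $(x,e_x)$ with $x\in R$ represent the conjugacy classes of $B$-subsections.

\item[(C)] Let $f$ be in the span of $\Irr(B)$. Let $f^{(x)}$ be the class function which vanishes outside the $p$-section of $x$ and satisfies $f^{(x)}(xs)=f(xse_x)$ for $p$-regular $s\in C_G(x)$. By Brauer's second main theorem, $f^{(x)}$ is in the span of $\Irr(B)$ and $f=\sum_{x\in R}f^{(x)}$. For an $E$-invariant function $\tau:D\to K$ put
$$\tau*f:=\sum_{x\in R}\tau(x)f^{(x)}.$$
If $\tau$ and $f$ are generalized characters, then so is $\tau*f$ (Brou\'e--Puig \cite{BP}). It is clear from the definition that $\tau*f$ is $\cO$-valued if $\tau$ and $f$ are.

\item[(D)] We have $Z(B)=\Tr_D^G(B^D)$. The Brauer homomorphism $\Br_D$ maps $B^D$ onto $kC\Br_D(e)$, and $\Br_D\circ\Tr_D^G=\Tr_D^{N_G(D)}\circ\Br_D$. The idempotent $\Br_D(e)$ is the sum of the distinct $N_G(D)$-conjugates of $e_D$. The block $kCe_D$ has central defect group $D$, and its center is $kDe_D\cong kD$.
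\end{itemize}

By (D), the equation $\Br_D(z)e_D=\beta(z)e_D$ defines a ring homomorphism
$$\beta:Z(B)\to(kD)^E,$$
and $\beta(z)=0$ if and only if $\Br_D(z)=0$.

For $a\in\cO D$ we have $\nu(a)=\min_{\lambda\in\Irr(D)}\nu(\lambda(a))$. Let $e_\lambda\in KD$ be the idempotent belonging to $\lambda$. Then
\begin{equation}\label{trace}
\chi(e_\lambda w)\in\cO\quad\mbox{for all }w\in(\cO G)^D,\ \chi\in\Irr(G),\ \lambda\in\Irr(D).
\end{equation}
Indeed, this is the trace of $w$ on the $\lambda$-eigenspace of a module affording $\chi$, and $w$ is integral over $\cO$.

\begin{proof}[Proof of Theorem~\ref{main}]
Put $q:=p^i$ and $c:=q^{-1}\log_p|\mho_i(D)|$. Since $\nu(z^q)=q\nu(z)$, the formula asserts that $c$ is the largest value of $\nu(z)$ subject to $z^q\notin\fp Z(B)$. Note that $\fp Z(B)=Z(B)\cap\fp G$.

\smallskip

\noindent{\em Step~1:} We construct the following objects.
\begin{itemize}
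\item[(a)] An $E$-invariant element $a\in\cO D$ with $\nu(a)\geq c$ and $\ov{a}^{\,q}=\sum_{x\in\mho_i(D)}x$.
\item[(b)] For each $E$-invariant coset $Y$ of $\Omega_i(D)$, an $E$-invariant function $\tau:D\to\cO$ which is congruent modulo $\fp$ to the characteristic function of $Y$, and which is a linear combination of $\Irr(D)$ with coefficients of valuation at least $-c$.
\end{itemize}
All the required properties survive averaging over $E$, so we may ignore the $E$-invariance of $a$ and $\tau$.

Write $D=\langle x_1\rangle\times\dots\times\langle x_r\rangle$, where $x_j$ has order $p^{n_j}>1$, and let $\zeta_j\in\cO$ be a root of unity of the same order. We use multi-indices $m,t$ with $0\leq m_j,t_j<p^{n_j}$. Put $x^t:=\prod_jx_j^{t_j}$, define $\lambda_t\in\Irr(D)$ by $\lambda_t(x_j)=\zeta_j^{t_j}$, and set
$$a_m:=\prod_{j=1}^r\ \prod_{l=0}^{m_j-1}(x_j-\zeta_j^l),\qquad \gamma_m:=\lambda_m(a_m).$$
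Then $\ov{a_m}=\prod_j(x_j-1)^{m_j}$, and
\begin{equation}\label{gauss}
\lambda_t(a_m)=\gamma_m\prod_{j=1}^r\binom{t_j}{m_j}_{\zeta_j},\qquad
\nu(\gamma_m)=\sum_{j=1}^r\sum_{l=1}^{m_j}\nu(1-\zeta_j^l).
\end{equation}
Here $\binom{t_j}{m_j}_{\zeta_j}$ is a Gaussian binomial coefficient. It lies in $\mathbb{Z}[\zeta_j]$ and is congruent to $\binom{t_j}{m_j}$ modulo $\fp$. In particular, $\nu(a_m)=\nu(\gamma_m)$.

Now put $b_j:=\max(n_j-i,0)$ and take $m_j:=p^{b_j}-1$. A root of unity $\zeta$ of order $p^n>1$ satisfies $\nu(1-\zeta)=1/\varphi(p^n)$, where $\varphi$ is Euler's function. For $0\leq h<b_j$, there are $\varphi(p^{b_j-h})$ integers $1\leq l\leq m_j$ with $p$-part $p^h$. Together they contribute $\varphi(p^{b_j-h})/\varphi(p^{n_j-h})=1/q$ to $\nu(\gamma_m)$. Hence $\nu(\gamma_m)=\sum_jb_j/q=c$. Moreover, $x_j^q$ has order $m_j+1$, so
$$\ov{a_m}^{\,q}=\prod_j(x_j^q-1)^{m_j}=\sum_{x\in\mho_i(D)}x.$$
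This gives (a).

For (b), define $\tau(x^t):=\gamma_m^{-1}\lambda_t(a_m)$. As $\lambda_t(x^{t'})=\lambda_{t'}(x^t)$, the function $\gamma_m\tau$ is an $\cO$-linear combination of $\Irr(D)$. By \eqref{gauss} and Lucas' theorem, $\tau(x^t)$ lies in $\cO$. It is congruent to $1$ if $t_j\equiv m_j\pmod{p^{b_j}}$ for all $j$, and to $0$ otherwise. Thus $\tau$ has the required properties for one coset of $\Omega_i(D)$, and its translates have them for the other cosets.

\smallskip

\noindent{\em Step~2:} We show that for every $E$-invariant $a\in\cO D$ there is $z\in Z(B)$ with $\beta(z)=\ov{a}$ and $\nu(z)\geq\nu(a)$. By (D), we can choose $w\in B^D$ with
$$\Br_D(w)\in kCe_D\quad\mbox{and}\quad\Tr_D^C(\Br_D(w))=|E|^{-1}e_D.$$
Put $z:=\Tr_D^G(aw)$. Since $\ov a$ is central in $kC$, we have $\Br_D(z)=|E|^{-1}\Tr_C^{N_G(D)}(\ov{a}e_D)$. Multiplication by $e_D$ gives $\beta(z)=\ov{a}$. For $\chi\in\Irr(B)$,
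$$\omega_\chi(z)=\frac{|G:D|}{\chi(1)}\chi(aw)=\frac{|G:D|}{\chi(1)}\sum_{\lambda\in\Irr(D)}\lambda(a)\chi(e_\lambda w).$$
So (A) and \eqref{trace} yield $\nu(z)\geq\nu(a)$.

In particular, taking $a$ as in Step~1(a), we obtain $z\in Z(B)$ with $\nu(z)\geq c$ and $\beta(z^q)\neq0$. This element satisfies $z^q\notin\fp Z(B)$.

\smallskip

\noindent{\em Step~3:} Let $z\in Z(B)$ with $\nu(z)>c$. Let $u\in Z(G)$ be a $p$-element and let $s\in G$ be $p$-regular. We prove that $z^q(us)\in\fp$.

Choose $s_0\in\langle s\rangle$ with $s_0^q=s$. Then $z^q(us)$ is the coefficient of $u$ in $(zs_0^{-1})^q$. For $y\in kG$, we have $y^q\equiv\sum_gy(g)^qg^q$ modulo $[kG,kG]$. Since $u$ is central, its coefficient in any element of $[kG,kG]$ is zero. Let $X:=\{g\in G:g^q=u\}$, which is a union of conjugacy classes of $p$-elements, and let $\xi$ be its characteristic function. We obtain
$$z^q(us)\equiv\Big(\sum_{g\in X}z(gs_0)\Big)^q=\big((z\xi^\sharp)(s_0)\big)^q\pmod{\fp}.$$
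It therefore suffices to show that $z\xi^\sharp\in\fp G$.

Let $\rho$ be the characteristic function of the set of $p$-elements of $G$. By Brauer's characterization of characters, $|G|_{p'}\rho$ is a generalized character. So $\rho_B$ is an $\cO$-linear combination of $\Irr(B)$. We have $\xi(g)=\xi(g_p)\rho(g)$, where $g_p$ is the $p$-part of $g$. By Brauer's second main theorem, projection to a block commutes with restriction to a $p$-section. Hence $\xi_B(g)=\xi(g_p)\rho_B(g)$, that is,
$$\xi_B=(\xi|_D)*\rho_B.$$

The set $X\cap D$ is empty or an $E$-invariant coset of $\Omega_i(D)$. In the first case put $\tau:=0$. In the second case choose $\tau$ as in Step~1(b) for $Y=X\cap D$. Since $\tau-\xi|_D$ takes values in $\fp$, so does $\tau*\rho_B-\xi_B$. On the other hand, $\tau$ is a linear combination of $E$-orbit sums of characters of $D$, with coefficients of valuation at least $-c$. So (C) gives
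$$\tau*\rho_B=\sum_{\chi\in\Irr(B)}\alpha_\chi\chi\quad\mbox{with }\nu(\alpha_\chi)\geq-c.$$
Consequently,
$$z\xi^\sharp=z(\xi_B)^\sharp\equiv z(\tau*\rho_B)^\sharp=\sum_{\chi\in\Irr(B)}\alpha_\chi\omega_\chi(z)\chi^\sharp\pmod{\fp G}.$$
The right hand side lies in $\fp G$, because $\chi^\sharp\in\cO G$ and $\nu(\alpha_\chi\omega_\chi(z))>0$.

\smallskip

\noindent{\em Step~4:} We show that $z^q\in\fp G$ for every $z\in Z(B)$ with $\nu(z)>c$. Together with Step~2, this proves the formula.

Let $g\in G$, let $u$ be its $p$-part, and put $H:=C_G(u)$ and $y:=\sum_{h\in H}z(h)h$. Then $y\in Z(\cO H)$ and $\ov{y}=\Br_{\langle u\rangle}(z)$. As $\Br_{\langle u\rangle}$ is a ring homomorphism and $z=ze$, it follows that
$$z^q(g)\equiv\sum_b(yb)^q(g)\pmod{\fp},$$
where $b$ runs over the block idempotents of $\cO H$ for which $(u,b)$ is a $B$-subsection. By (B), each such $b$ has a defect group which is conjugate to $D$. Since $u\in Z(H)$, we can apply Step~3 to $\cO Hb$, provided we show that $\nu(yb)\geq\nu(z)$.

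We have $z=f^\sharp$ for
$$f:=\sum_{\chi\in\Irr(B)}\frac{\chi(1)}{|G|}\omega_\chi(z)\chi.$$
All coefficients here have valuation at least $\nu(z)-d$. The same then holds for the coefficients $\alpha_\psi$ of $f|_H=\sum_{\psi\in\Irr(H)}\alpha_\psi\psi$. Since $y=(f|_H)^\sharp$, we have $\omega_\psi(y)=\alpha_\psi|H|/\psi(1)$. If $\psi$ belongs to $b$, then $\nu(|H|/\psi(1))=d$ by (A). Hence $\nu(\omega_\psi(y))\geq\nu(z)$, as required.

\smallskip

\noindent{\em Step~5:} We prove the last assertion. Let $B'=\cO G'e'$ be an arbitrary block, with defect group $D'$ of order $p^{d'}$. For $\chi\in\Irr(B')$, let $n(\chi)$ be the least valuation of a scalar $\alpha\in K$ with $\alpha e_\chi\in Z(B')$. The $e_\chi$ are the primitive idempotents of $K\otimes_{\cO}Z(B')$, so the multiset of the numbers $n(\chi)$ depends only on $Z(B')$. If $\chi$ has height $h$, then
$$n(\chi)=d'-h-\min_{g\in G'}\nu(\chi(g)).$$
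Thus $n(\chi)<d'$ if $h>0$. Suppose $h=0$, and write $e'=\Tr_{D'}^{G'}(w)$ with $w\in(B')^{D'}$. Then $\chi(w)=\chi(1)/|G':D'|$ is a unit. So some value $\chi(g)$ is a unit, and $n(\chi)=d'$. Therefore $d'=\max_\chi n(\chi)$, and all characters of $B'$ have height zero if and only if $n$ is constant.

If $Z(B')\cong Z(B)$, it now follows from (A) that all characters of $B'$ have height zero. By Brauer's height zero conjecture, proved in \cite{Ruh} for $p=2$ and in \cite{MNST} for odd $p$, this forces $D'$ to be abelian. The formula then gives $|\mho_i(D')|=|\mho_i(D)|$ for all $i\geq0$, whence $D'\cong D$.
\end{proof}

\begin{rk}
The classification of finite simple groups enters only through the two directions of the height zero conjecture. The direction used in Step~5 is not needed if both defect groups are assumed to be abelian.
\end{rk}

\begin{proof}[Proof of Corollary~\ref{CorSylow}]
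Extending scalars gives $Z(\cO G)\cong Z(\cO G')$. This yields a bijection between the blocks of $G$ and $G'$, under which corresponding blocks have isomorphic centers. By Step~5 it preserves defects. So the principal block of $G$ corresponds to a block of $G'$ of maximal defect, and Theorem~\ref{main} applies.
\end{proof}

\begin{definition}[Perfect isometries]\label{DefPerf}
Let $B$ and $B'$ be blocks of $\cO G$ and $\cO G'$. Let $I$ be a $K$-linear map between the spans of $\Irr(B)$ and $\Irr(B')$ with $I(\chi)=\pm\chi'$, where $\chi\mapsto\chi'$ is a bijection $\Irr(B)\to\Irr(B')$. Then $I$ is a \emph{perfect isometry} if it restricts to a bijection between the $\cO$-valued functions in these spans, and also between those which in addition vanish on $p$-singular elements.

The following facts are due to Brou\'e \cite{Broue}; we recall the argument. Let $\phi$ be the $K$-algebra isomorphism with $\phi(e_\chi)=e_{\chi'}$. The rule $J(f^\sharp):=I(f)^\sharp$ defines a bijection $J:Z(B)\to Z(B')$ with $J(zz_1)=\phi(z)J(z_1)$. Hence $\phi(Z(B))=Z(B')$, and $v:=J(e)$ is a unit of $Z(B')$. This proves Corollary~\ref{CorPerf} for perfect isometries. Furthermore,
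$$\omega_{\chi'}(v)=\pm\frac{\chi(1)\,|G'|}{\chi'(1)\,|G|}\qquad\mbox{and}\qquad z(1)=\frac1{|G|}\sum_{\chi\in\Irr(B)}\chi(1)^2\omega_\chi(z),$$
and therefore
\begin{equation}\label{form}
\frac{(\phi(z)v^2)(1)}{|G'|}=\frac{z(1)}{|G|}\quad\mbox{for all }z\in Z(B).
\end{equation}
\end{definition}

\begin{proof}[Proof of Theorem~\ref{focal}]
By Corollary~\ref{CorPerf}, $D\cong D'$. So it suffices to show that $C_D(E)\cong C_{D'}(E')$. For real $\delta\geq0$, let $(kD)_\delta$ be the image in $kD$ of $\{a\in\cO D:\nu(a)\geq\delta\}$, and let $(kD)_{>\delta}$ be defined likewise with a strict inequality. These are $E$-invariant ideals, and $(kD)_\delta(kD)_{\delta'}\subseteq(kD)_{\delta+\delta'}$.

\smallskip

\noindent{\em Step~1:} We show that $\beta$ maps $\{z\in Z(B):\nu(z)\geq\delta\}$ onto $(kD)_\delta^E$. By averaging, each element of $(kD)_\delta^E$ has an $E$-invariant lift $a$ with $\nu(a)\geq\delta$. So it lies in the image by Step~2 of the previous proof.

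Conversely, let $\nu(z)\geq\delta$. The form $(y,y')\mapsto(yy')(1)$ is non-degenerate on $kCe_D$, and the elements $xe_D$ with $x\in D$ are linearly independent. By (D), there is thus $w\in B^D$ with $\Br_D(w)\in kCe_D$ such that $(x\Br_D(w))(1)$ is $1$ for $x=1$ and $0$ for all other $x\in D$. Put
$$a:=\sum_{x\in D}(zx^{-1}w)(1)\,x.$$
Since $\Br_D$ preserves the coefficient of $1$ modulo $\fp$, we have $\ov{a}=\beta(z)$. For $\lambda\in\Irr(D)$,
$$\lambda(a)=|D|\,(ze_\lambda w)(1)=\sum_{\chi\in\Irr(B)}\frac{\chi(1)}{|G:D|}\,\omega_\chi(z)\,\chi(e_\lambda w).$$
Hence $\nu(a)\geq\delta$ by \eqref{trace}.

\smallskip

\noindent{\em Step~2:} We prove that there is a $k$-algebra isomorphism $(kD)^E\to(kD')^{E'}$ which respects the filtrations. For $z\in Z(B)$ and $w\in B^D$ we have
$$(z\Tr_D^G(w))(1)=|G:D|\,(zw)(1),$$
and $(zw)(1)$ reduces to $(\Br_D(z)\Br_D(w))(1)$ modulo $\fp$. By (D), it follows that $\beta(z)=0$ if and only if
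$$(zz_1)(1)\in|G:D|\,\fp\quad\mbox{for all }z_1\in Z(B).$$
As $|D|=|D'|$ and $v$ is a unit, \eqref{form} shows that $\phi$ preserves this condition. So $\phi$ maps the kernel of $\beta$ onto the kernel of the corresponding map for $B'$. Since $\phi$ also preserves $\nu$, the claim follows from Step~1.

\smallskip

\noindent{\em Step~3:} We now recover $C_D(E)$ from the filtered algebra $(kD)^E$. Choose the generators $x_j$ in the previous proof so that each lies in $C_D(E)$ or in $[D,E]$. The elements $a_m$ form an $\cO$-basis of $\cO D$. By \eqref{gauss}, the matrix $(\gamma_m^{-1}\lambda_t(a_m))_{m,t}$ is a Kronecker product of unitriangular matrices over $\cO$. Hence
$$\nu\Big(\sum_m\alpha_ma_m\Big)=\min_m\big(\nu(\alpha_m)+\nu(\gamma_m)\big),$$
and $(kD)_\delta$ is spanned by the $\ov{a_m}$ with $\nu(\gamma_m)\geq\delta$.

Fix $n\geq1$, and put $\delta:=1/\varphi(p^n)$ and $L:=\{y\in kD:y^{p^n}=0\}$. Then $L$ is spanned by those $\ov{a_m}$ for which $p^nm_j\geq p^{n_j}$ for some $j$. Consider such $m$ and $j$ in the second formula of \eqref{gauss}. If $n_j\leq n$, the term $l=1$ is at least $\delta$, with equality only for $n_j=n$. If $n_j>n$, the term $l=p^{n_j-n}>1$ equals $\delta$. Since all terms are positive, we get $\nu(\gamma_m)\geq\delta$, with equality if and only if $\ov{a_m}=x_j-1$ and $n_j=n$. Thus $L\subseteq(kD)_\delta$, and the images of the elements $x_j-1$ with $n_j=n$ form a basis of
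$$V:=L/(L\cap(kD)_{>\delta}).$$

As $L^2\subseteq L\cap(kD)_{>\delta}$, the map $x\mapsto x-1$ induces an $E$-equivariant homomorphism $\Omega_n(D)\to V$. It is trivial on $\Omega_n(\langle x_j\rangle)$ whenever $n_j\neq n$. So $V=V_1\oplus V_2$, where $V_1$ and $V_2$ are spanned by the images of $\Omega_n(C_D(E))$ and $\Omega_n([D,E])$ respectively. The group $E$ acts trivially on $V_1$, and $V_2^E=0$ by coprime action. Therefore the number of cyclic factors of order $p^n$ in $C_D(E)$ equals
$$\dim_kV^E=\dim_k L^E/(L^E\cap(kD)^E_{>\delta}).$$
The right hand side depends only on the filtered algebra $(kD)^E$. By Step~2, we conclude that $C_D(E)\cong C_{D'}(E')$.
\end{proof}

\end{document}
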